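\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\beps}{\boldsymbol{\epsilon}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\avg}[1]{\langle #1\rangle_\omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

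\title{Parameter-robust Preconditioners of Linear Cost\\ for the Stokes--Darcy Coupled Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the mixed Stokes--Darcy system with flux continuity built into the velocity space. We prove that it is uniformly well posed in norms obtained by adding two $L^2$ interface terms with reciprocal weights. The resulting block diagonal preconditioner consists of two Laplace-type operators with Robin conditions and two diagonal matrices. It needs no fractional operator, no $H(\operatorname{div})$ solver and no deflation. In all four boundary condition cases, the condition number is bounded independently of the mesh size, the viscosity, the conductivity and the slip coefficient. The conductivity may have arbitrary contrast, subject to a local condition at the interface, and a counterexample shows that this condition cannot be omitted. Finally, we construct inexact versions that satisfy the same bound and can be applied in a linear number of operations.
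\end{abstract}

\section{Introduction}

Filtration, groundwater exchange and tissue perfusion all involve a viscous fluid in contact with a porous medium. The basic model couples the Stokes equations to Darcy's law across an interface \cite{LSY,DQ}. Its coefficients vary over many orders of magnitude between applications. One therefore wants a solver whose iteration count does not depend on them, and whose iterations each cost $O(N)$ operations, where $N$ is the number of unknowns.

Operator preconditioning \cite{MW} has produced robust iteration counts for several formulations. The preconditioners of \cite{HKM,Boon,BKKM} use fractional Sobolev norms on the interface, whose efficient realization is a separate problem \cite{Kuchta}. For marker-and-cell schemes, multigrid and coupled block methods are studied in \cite{GH,CL}. Boon, Hu and Wang \cite{BHW} avoid fractional operators by imposing flux continuity in the finite-element space. For constant coefficients, they obtain a bounded condition number when both subdomains, or neither, carry a natural boundary condition. In the two other cases one eigenvalue degenerates, and they bound the effective condition number. Their velocity block is a coupled $H^1$--$H(\operatorname{div})$ problem, which their theory inverts exactly. They leave the construction and analysis of a scalable inexact preconditioner open.

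Two later papers are closest to this one. Hu, Kuchta, Mardal and Wang \cite{HKMW} treat the degenerate eigenvalues by deflation, in a multiplier formulation with fractional operators. Henr\'iquez, Kuchta, Lee and Rhebergen \cite{HKLR} precondition a hybridizable discontinuous Galerkin scheme without fractional operators. Their Darcy pressure norm already consists of a discrete $H^1$ seminorm and an $L^2$ interface term, weighted by the inverse slip coefficient. Their stability analysis concerns essential boundary conditions and constant permeability. It assumes that the Beavers--Joseph--Saffman constant is at most a fixed multiple of the square root of the permeability. When that constant is fixed, this excludes the limit of small permeability.

In this paper we solve the problem left open in \cite{BHW} for their $H(\operatorname{div})$-conforming scheme and for related lowest-order schemes. Let $\mu$ be the viscosity, $K$ the conductivity, $L$ the diameter of the Stokes domain and $h$ the local mesh size. On the interface $\Gamma$, put
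\[
\rho=\max\{\sqrt{\mu/K},\ \mu/L\}+h/K .
\]
We penalize the normal flux with the weight $\rho$ in the velocity norm, and the Darcy pressure with the weight $\rho^{-1}$ in the pressure norm. This gives the following results in two and three dimensions.
\begin{itemize}
\item The condition number itself is $O(1)$ in all four boundary condition cases. This holds on all shape-regular meshes and for all values of the physical parameters, and the two subdomains are solved for separately (Theorem~\ref{thm:cond}).
\item The bound allows heterogeneous $K$ with arbitrary contrast under a local condition at $\Gamma$. For completely arbitrary $K$, no choice of $\rho$ gives a uniform bound (Proposition~\ref{prop:counter}).
\item The bound persists for inexact preconditioners that cost $O(N)$ per application (Theorems~\ref{thm:general} and~\ref{thm:bpx}).
\end{itemize}
We know of no earlier Stokes--Darcy preconditioner for which both parameter robustness and linear cost have been proved.

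Several ingredients come from elsewhere. The balancing of two diagonal blocks by reciprocal mass terms parallels Zulehner's norms for optimal control \cite{Zulehner}. Robin subproblems are familiar from Stokes--Darcy domain decomposition \cite{DQV}. The use of an $L^2$ flux norm with a discrete $H^1$ pressure norm for preconditioning goes back to \cite{RVW}. The main new step is to control both interface terms by a local argument at the length scale $\sqrt{\mu K}$.

Section~\ref{sec:model} describes the problem and the schemes. Section~\ref{sec:wp} proves uniform well-posedness. The exact preconditioner is analyzed in Section~\ref{sec:prec}, and the inexact ones in Section~\ref{sec:inexact}.

\section{Model, Weak Formulation, and Discrete Schemes}\label{sec:model}

\subsection{Model}

Let $\Omega_S\subset\mathbb R^d$, $d=2,3$, be a bounded connected Lipschitz polytope. Let $\Omega_D$ be disjoint from $\Omega_S$ and consist of finitely many such polytopes with disjoint closures. Each of them meets $\Gamma=\partial\Omega_S\cap\partial\Omega_D$ in a set of positive surface measure. The unit normal $\bn$ on $\Gamma$ points into $\Omega_D$, and $\bv_\tau=\bv-(\bv\cdot\bn)\bn$. With the symmetric gradient $\beps$ and the stress $\boldsymbol\sigma=2\mu\beps(\bu_S)-p_S\mathbf I$, the equations are
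\begin{alignat*}{3}
-\nabla\cdot\boldsymbol\sigma&=\mathbf f_S,&\qquad \nabla\cdot\bu_S&=0&\qquad&\text{in }\Omega_S,\\
K^{-1}\bu_D+\nabla p_D&=\mathbf f_D,& \nabla\cdot\bu_D&=0&&\text{in }\Omega_D,\\
\bu_S\cdot\bn&=\bu_D\cdot\bn,& -\boldsymbol\sigma\bn&=p_D\bn+\beta\,\bu_{S,\tau}&&\text{on }\Gamma .
\end{alignat*}
Here $\mu>0$ is constant, while $K>0$ and $\beta\ge0$ are scalar functions. The usual slip coefficient is $\beta=\alpha_{BJS}\sqrt{\mu/K}$, but we assume no relation between $\beta$, $\mu$ and $K$.

For $i=S,D$, we split $\partial\Omega_i\setminus\Gamma$ into polygonal parts $\Gamma_i^E$ and $\Gamma_i^N$, and impose
\[
\bu_S=0\text{ on }\Gamma_S^E,\qquad \boldsymbol\sigma\bn_S=0\text{ on }\Gamma_S^N,\qquad \bu_D\cdot\bn_D=0\text{ on }\Gamma_D^E,\qquad p_D=0\text{ on }\Gamma_D^N,
\]
where $\bn_i$ is the outer normal of $\Omega_i$. As in \cite{BHW}, we assume $|\Gamma_S^E|>0$ and distinguish the cases \textbf{NN}, \textbf{NE}, \textbf{EN} and \textbf{EE}. The first letter is N exactly when $|\Gamma_S^N|>0$, and the second exactly when $|\Gamma_D^N|>0$.

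\subsection{Weak Formulation}

We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the inner product and norm of $L^2(X)$, and abbreviate $\Omega_S,\Omega_D$ to $S,D$. The velocity space consists of the pairs $(\bv_S,\bv_D)\in H^1(\Omega_S)^d\times H(\operatorname{div};\Omega_D)$ that satisfy the essential conditions and $\bv_S\cdot\bn=\bv_D\cdot\bn$ on $\Gamma$. Pressures lie in $L^2$, modulo constants in Case EE. The weak solution satisfies $a(\bu,\bv)+b(\bv,p)=(\mathbf f,\bv)$ and $b(\bu,q)=0$ for all $(\bv,q)$, where
\begin{align*}
a(\bu,\bv)&=2\mu(\beps(\bu_S),\beps(\bv_S))_S+(\beta\bu_{S,\tau},\bv_{S,\tau})_\Gamma+(K^{-1}\bu_D,\bv_D)_D,\\
b(\bv,q)&=-(\nabla\cdot\bv_S,q_S)_S-(\nabla\cdot\bv_D,q_D)_D .
\end{align*}

\subsection{Discrete Schemes}\label{sec:schemes}

Let $\cT_h$ be a conforming, shape-regular simplicial mesh that resolves the subdomains and the boundary parts. It need not be quasi-uniform. We assume that $K$ has a constant value $K_T$ on each Darcy element $T$, and that $\beta$ is constant on each interface face. Diameters of elements and faces are denoted by $h_T$ and $h_e$.

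Let $\cE_\Gamma$ be the set of faces on $\Gamma$, and $\cE_D$ the set of faces inside $\Omega_D$ or on $\Gamma_D^N$. Each face has a unit normal $\bn_e$, equal to $\bn$ on $\Gamma$ and outward on the outer boundary. The jump $\jump{q}$ is the value on the side that $\bn_e$ leaves minus the value on the other side. On the outer boundary it is the trace. Let $\Pi$ take the mean on each interface face, and define the discrete interface flux
\[
g(\bv_S)=\Pi(\bv_S\cdot\bn).
\]

Let $\bV_{D,h}$ be the lowest-order Raviart--Thomas space with zero flux on $\Gamma_D^E$. Its degrees of freedom are $v_e=\bv_D\cdot\bn_e$ for $e\in\cE_D\cup\cE_\Gamma$. Given a Stokes velocity space $\bV_{S,h}$, we set
\[
\bV_h=\{(\bv_S,\bv_D)\in\bV_{S,h}\times\bV_{D,h}:\ \bv_D\cdot\bn=g(\bv_S)\text{ on }\Gamma\}.
\]
Thus $\bv_S$ and $(v_e)_{e\in\cE_D}$ are independent coordinates on $\bV_h$. The pressure space $Q_h$ consists of the piecewise constants. In Case EE we fix the free constant by $(q_S,1)_S=0$. Given a symmetric Stokes form $a_{S,h}$, put
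\[
a_h(\bu,\bv)=a_{S,h}(\bu_S,\bv_S)+(K^{-1}\bu_D,\bv_D)_D,\qquad
b_h(\bv,q)=-(\nabla_h\cdot\bv_S,q_S)_S-(\nabla\cdot\bv_D,q_D)_D,
\]
where $\nabla_h$ acts elementwise. The operator to be preconditioned is
\begin{equation}\label{eq:A}
\langle\cA(\bu,p),(\bv,q)\rangle=a_h(\bu,\bv)+b_h(\bv,p)+b_h(\bu,q).
\end{equation}
The analysis uses only Assumption~\ref{ass:S} on the Stokes discretization. The following examples satisfy it.

\subsubsection{Enriched linear elements}\label{sec:enriched}

Here $\bv_S=\bv^l+\bv^R$, where $\bv^l$ is continuous, piecewise linear and zero on $\Gamma_S^E$, and $\bv^R=\sum_e c_e(\bv)\boldsymbol\psi_e$. The sum is over the Stokes faces not on $\Gamma_S^E$. The normal component of $\boldsymbol\psi_e$ has mean one on $e$ and mean zero on all other faces.

If $\boldsymbol\psi_e$ is the normal face bubble and $a_{S,h}$ is the Stokes part of $a$, this is the Bernardi--Raugel element \cite{BR}. If $\boldsymbol\psi_e$ is the Raviart--Thomas basis function \cite{LR}, we take
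\begin{align*}
a_{S,h}(\bu_S,\bv_S)={}&2\mu(\beps(\bu^l),\beps(\bv^l))_S+(\beta\bu^l_\tau,\bv^l_\tau)_\Gamma+\mu\sum_e\alpha_eh_e^{d-2}c_e(\bu)c_e(\bv)\\
&+2\mu(\beps(\bu^l)\bn\cdot\bn,\bv^R\cdot\bn)_\Gamma+2\mu(\beps(\bv^l)\bn\cdot\bn,\bu^R\cdot\bn)_\Gamma .
\end{align*}
The numbers $\alpha_e$ lie between fixed positive bounds and, on $\Gamma$, exceed a threshold determined by shape regularity. This is the $H(\operatorname{div})$-conforming scheme of \cite{BHW}, with its interface terms written symmetrically and its two diagonal stabilizations combined.

\subsubsection{A nonconforming element}\label{sec:CR}

Here $\bV_{S,h}$ is the Crouzeix--Raviart space with zero face means on $\Gamma_S^E$, and
\[
a_{S,h}(\bu,\bv)=2\mu(\beps_h(\bu),\beps_h(\bv))_S+\mu\sum_eh_e^{-1}(\jump{\bu},\jump{\bv})_e+(\beta\,\Pi\bu_\tau,\Pi\bv_\tau)_\Gamma .
\]
The sum is over the faces inside $\Omega_S$ or on $\Gamma_S^E$. The nonconforming scheme of \cite{BHW} is different, since it also uses Crouzeix--Raviart velocities in $\Omega_D$; see Remark~\ref{rem:other}.

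\section{Well-posedness Analysis}\label{sec:wp}

For $e\in\cE_D\cup\cE_\Gamma$, let $r_e=\sum_T h_e/K_T$, summed over the Darcy elements that have $e$ as a face. For $e\in\cE_\Gamma$, let $K_e$ be the conductivity of the adjacent Darcy element. With $L=\diam\Omega_S$, set
\begin{equation}\label{eq:rho}
\delta_e=\min\{\sqrt{\mu K_e},\,L\},\qquad \rho|_e=\rho_e=\frac{\mu}{\delta_e}+\frac{h_e}{K_e}.
\end{equation}
In particular, $r_e\le\rho_e$ on $\Gamma$. For $q\in Q_h$, let $m=m(q)$ be the mean of $q_S$ in Case EN, and let $m=0$ in the other cases. Our norms are
\begin{subequations}\label{eq:norms}
\begin{align}
\|\bv\|_V^2&=a_h(\bv,\bv)+\|\rho^{1/2}g(\bv_S)\|_\Gamma^2,\\
\|q\|_Q^2&=\mu^{-1}\|q_S-m\|_S^2+|q_D|_K^2+\|\rho^{-1/2}(q_D-m)\|_\Gamma^2,
\end{align}
\end{subequations}
where $|q_D|_K^2=\sum_{e\in\cE_D}r_e^{-1}\|\jump{q_D}\|_e^2$. If $\|q\|_Q=0$, then $q\equiv m$, and in Case EN the faces on $\Gamma_D^N$ force $m=0$. So $\|\cdot\|_Q$ is a norm.

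\begin{remark}
A formal Fourier calculation motivates \eqref{eq:rho}. At frequency $k$, the interface flux and pressure are governed, up to constants, by $\left(\begin{smallmatrix}\mu k&1\\1&-Kk\end{smallmatrix}\right)$. Preconditioning with $\diag(\mu k+\rho,\,Kk+\rho^{-1})$ and $\rho=\sqrt{\mu/K}$ gives the eigenvalues $\pm\sqrt{1+x^2}/(1+x)$, where $x=k\sqrt{\mu K}$. Their moduli lie in $[2^{-1/2},1]$. The proofs do not use this calculation.
\end{remark}

We make two assumptions. The constants hidden in $\lesssim$ and $\simeq$ depend only on the fixed geometry, on shape regularity, and on the constants in these assumptions.

\begin{assumption}\label{ass:K}
There are finitely many fixed disjoint Lipschitz polytopes $D_j\subset\Omega_D$, and a fixed finite partition of $\Gamma$ into flat polygonal panels $F$ with constant normals $\bn_F$, all resolved by the mesh. Each panel lies on the boundary of one $D_j$, denoted by $D(F)$. There is $\Lambda\ge1$ such that, for every face $e\subset F$ with $h_e\le\delta_e$,
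\[
\Lambda^{-1}K_e\le K_T\le\Lambda K_e\qquad\text{for all elements $T$ of $D(F)$ with }\dist(T,e)\le\delta_e .
\]
\end{assumption}

This holds with $\Lambda=1$ if $K$ is constant. It also holds with $\Lambda=1$ if $K$ is piecewise constant on a fixed, resolved partition into Lipschitz polytopes, whatever the jumps. It imposes nothing on $K$ if $\sqrt{\mu K_e}<h_e$ on every interface face. It never restricts $K$ outside the layer of width $\delta_e$ along $\Gamma$.

\begin{assumption}\label{ass:S}
There are a norm $\|\cdot\|_{1,h}$ and a symmetric positive semidefinite form $s_h$ on $\bV_{S,h}$ with $a_{S,h}(\bv,\bv)\simeq\mu\|\bv\|_{1,h}^2+s_h(\bv,\bv)$, such that the following hold.
\begin{itemize}
\item[\rm(S1)] Every $\bv\in\bV_{S,h}$ has a companion $\tilde\bv\in H^1(\Omega_S)^d$ with
\[
\|\nabla_h\cdot\bv\|_S^2+\|\tilde\bv\|_{H^1(\Omega_S)}^2+\sum_{e\in\cE_\Gamma}h_e^{-1}\|g(\bv)-\tilde\bv\cdot\bn\|_e^2\lesssim\|\bv\|_{1,h}^2 .
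\]
If $|\Gamma_S^N|=0$, then $(\nabla_h\cdot\bv,1)_S=(g(\bv),1)_\Gamma$.
\item[\rm(S2)] Let $F$ be a panel, and let $\bw\in H^1(\Omega_S)^d$ satisfy $\bw=0$ on $\Gamma_S^E\cup(\Gamma\setminus F)$ and $\bw_\tau=0$ on $F$. Then there is $\bv\in\bV_{S,h}$ such that $\nabla_h\cdot\bv$ and $\nabla\cdot\bw$ have the same element means, and
\[
g(\bv)=\Pi(\bw\cdot\bn),\qquad s_h(\bv,\bv)=0,\qquad\|\bv\|_{1,h}\lesssim\|\nabla\bw\|_S .
\]
\end{itemize}
\end{assumption}

Both assumptions are in force in the lemmas below. We first record two elementary facts. Scaling on each element gives
\begin{equation}\label{eq:RT}
\|K^{-1/2}\bv_D\|_D^2\simeq\sum_{e\in\cE_D\cup\cE_\Gamma}r_e|e|v_e^2 .
\end{equation}
The divergence theorem on the Darcy elements, together with the last part of (S1), gives
\begin{equation}\label{eq:b}
b_h(\bv,q)=-(\nabla_h\cdot\bv_S,q_S-m)_S-\sum_{e\in\cE_D}(v_e,\jump{q_D})_e+(g(\bv_S),q_D-m)_\Gamma .
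\end{equation}

Faces with $h_e\gtrsim\delta_e$ will be treated one at a time. The remaining faces are grouped into cells of diameter about $\delta_e$, which need not be aligned with the mesh. Below, two sets \emph{overlap} if their relative interiors meet.

\begin{lemma}\label{lem:cells}
There are a constant $\theta\in(0,1]$ with $\theta\simeq1$ and a finite family $\cC$ of nonoverlapping $(d-1)$-simplices with the following properties. Each cell $\omega\in\cC$ lies in a panel $F_\omega$ and carries numbers $K_\omega$ and $\delta_\omega=\min\{\sqrt{\mu K_\omega},L\}$. Moreover:
\begin{itemize}
\item[\rm(a)] The cells cover every $e\in\cE_\Gamma$ with $h_e\le\theta\delta_e$.
\item[\rm(b)] Each $\omega$ is a face of two shape-regular $d$-simplices $\omega^S\subset\overline{\Omega_S}$ and $\omega^D\subset\overline{D(F_\omega)}$ of diameter $\simeq\delta_\omega$. No two of these $d$-simplices overlap.
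\item[\rm(c)] Suppose that an element $T$ of $D(F_\omega)$ meets $\omega^D$, or touches an element of $D(F_\omega)$ that does. Then $h_T\le\delta_\omega$ and $K_T\simeq K_\omega$. Also, $\rho\simeq\mu/\delta_\omega$ on $\omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix one triangulation that resolves $\Omega_S$, the $D_j$ and the panels, independently of $\cT_h$. Call its faces on $\Gamma$ roots. Repeated midpoint subdivision of the roots produces dyadic simplices, each similar to its root. For a dyadic simplex $\omega$, set
\[
\omega^D=\{x+s\bn:\ x\in\omega,\ 0\le s\le t\dist(x,\partial\omega)\},
\]
and define $\omega^S$ in the same way with $-\bn$. These are $d$-simplices of finitely many shapes. Fix $t\in(0,1]$ so small that those built on the roots lie in the adjacent simplices of the fixed triangulation and do not overlap. Since $\omega\subset\omega'$ implies $\omega^i\subset(\omega')^i$, the same is true for any nonoverlapping dyadic family.

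Call $\omega$ admissible if it overlaps a face $e\in\cE_\Gamma$ with $\max\{h_e,\diam\omega\}\le\theta\delta_e$. Let $\cC$ consist of the maximal admissible dyadic simplices. They do not overlap, and (a) holds. For each $\omega\in\cC$, choose such a face $e$ and put $K_\omega=K_e$. If $\omega$ has a parent, the parent is not admissible, so $2\diam\omega>\theta\delta_e$. If $\omega$ is a root, then $\diam\omega\simeq L\ge\delta_e$. Hence $\theta\delta_\omega\lesssim\diam\omega\le\theta\delta_\omega$. This gives finiteness, and it gives (b) once $\theta$ is fixed.

For elements $T,T'$ of one $D_j$, we have $h_T\lesssim h_{T'}+\dist(T,T')$. To see this, take the continuous piecewise linear function on $D_j$ whose value at a vertex is the largest diameter of an element there. It is comparable to $h_T$ on $T$ and has bounded gradient. Since $D_j$ is a Lipschitz domain, it is uniformly Lipschitz.

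It follows that every $T$ in (c) satisfies $h_T+\dist(T,e)\le C\theta\delta_e$, with $C$ independent of $\theta$. Choose $\theta=\min\{1,1/C\}$. Then Assumption~\ref{ass:K} gives $K_T\simeq K_\omega$. In particular, every face $e'$ overlapping $\omega$ satisfies $\delta_{e'}\simeq\delta_\omega$ and $h_{e'}/K_{e'}\lesssim\delta_\omega/K_\omega\le\mu/\delta_\omega$. Thus $\rho_{e'}\simeq\mu/\delta_\omega$.
\end{proof}

For $\omega\in\cC$ and $i=S,D$, let $\phi_\omega^i$ be the product of the barycentric coordinates of $\omega^i$ that belong to the vertices of $\omega$. We normalize it to have mean one on $\omega$, and extend it by zero to $\Omega_i$. The two bubbles have the same trace $\phi_\omega$ on $\omega$, and
\begin{equation}\label{eq:bubble}
\|\phi_\omega\|_\omega^2\lesssim|\omega|,\qquad\|\nabla\phi^i_\omega\|_{\omega^i}^2\lesssim|\omega|/\delta_\omega .
\end{equation}
Put $\avg f=|\omega|^{-1}(f,\phi_\omega)_\omega$. The map $f\mapsto f-\avg f$ is bounded on $L^2(\omega)$ and annihilates constants. The scaled trace and Poincar\'e inequalities on $\omega^i$ therefore give
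\begin{equation}\label{eq:local}
\|f\|_\omega^2\lesssim|\omega|\avg f^2+\|f-w\|_\omega^2+\delta_\omega\|\nabla w\|_{\omega^i}^2
\qquad\forall f\in L^2(\omega),\ w\in H^1(\omega^i).
\end{equation}
We use \eqref{eq:local} twice. For the flux, the Darcy side controls the average and the Stokes side controls the oscillation. For the pressure, the roles are reversed.

\begin{lemma}\label{lem:coercive}
For all $\bu,\bv\in\bV_h$ and $q\in Q_h$,
\[
|a_h(\bu,\bv)|\le\|\bu\|_V\|\bv\|_V,\qquad|b_h(\bv,q)|\lesssim\|\bv\|_V\|q\|_Q .
\]
If $b_h(\bv,q)=0$ for all $q\in Q_h$, then $a_h(\bv,\bv)\gtrsim\|\bv\|_V^2$.
\end{lemma}

\begin{proof}
The continuity bounds follow from the Cauchy--Schwarz inequality, \eqref{eq:b}, (S1) and \eqref{eq:RT}.

Let $\bv$ be in the kernel, and write $g=g(\bv_S)$. In Case EE, $b_h(\bv,1)=0$ holds automatically. So in every case we may test with all piecewise constants, and $\nabla\cdot\bv_D=0$. By (S1), the trace theorem and \eqref{eq:RT},
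\[
\sum_{e\in\cE_\Gamma}\Big(\frac\mu L+\frac{h_e}{K_e}\Big)\|g\|_e^2\lesssim a_h(\bv,\bv).
\]
Since $\mu/\delta_e\le\mu/L+\delta_e/K_e$, this bounds the part of $\|\rho^{1/2}g\|_\Gamma^2$ on the faces with $h_e>\theta\delta_e$. It also bounds the part on the cells with $\delta_\omega=L$.

On the other cells, $\delta_\omega^2=\mu K_\omega$. Green's formula on $\omega^D$ gives $|\omega|\avg g=-(\bv_D,\nabla\phi_\omega^D)_{\omega^D}$. By \eqref{eq:bubble} and Lemma~\ref{lem:cells}(c),
\[
\frac{\mu}{\delta_\omega}|\omega|\avg g^2\lesssim\frac{\mu}{\delta_\omega^2}\|\bv_D\|_{\omega^D}^2\simeq\|K^{-1/2}\bv_D\|_{\omega^D}^2 .
\]
Apply \eqref{eq:local} on $\omega^S$ with $f=g$ and $w=\tilde\bv_S\cdot\bn_{F_\omega}$. Since $h_e\le\delta_\omega$ for the faces overlapping $\omega$, we get
\[
\|\rho^{1/2}g\|_\omega^2\lesssim\|K^{-1/2}\bv_D\|_{\omega^D}^2+\mu\sum_{e\in\cE_\Gamma}h_e^{-1}\|g-\tilde\bv_S\cdot\bn\|_{e\cap\omega}^2+\mu\|\nabla\tilde\bv_S\|_{\omega^S}^2 .
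\]
By Lemma~\ref{lem:cells}(b) and (S1), the sum over these cells is $\lesssim a_h(\bv,\bv)$. By Lemma~\ref{lem:cells}(a), all of $\Gamma$ has now been covered.
\end{proof}

A single argument proves the inf-sup condition in all four cases.

\begin{lemma}\label{lem:infsup}
For every $q\in Q_h$, we have $\displaystyle\|q\|_Q\lesssim\Xi:=\sup_{\bv\in\bV_h\setminus\{0\}}\frac{b_h(\bv,q)}{\|\bv\|_V}$.
\end{lemma}

\begin{proof}
\emph{Step 1: the volume terms.} Take $\bv_S=0$ and $v_e=-r_e^{-1}\jump{q_D}$ for $e\in\cE_D$. Then $b_h(\bv,q)=|q_D|_K^2$ by \eqref{eq:b}, and $\|\bv\|_V\lesssim|q_D|_K$ by \eqref{eq:RT}. Hence $|q_D|_K\lesssim\Xi$.

The function $q_S-m$ has mean zero whenever $|\Gamma_S^N|=0$. By the continuous Stokes inf-sup condition \cite{BBF}, there is $\bw\in H^1(\Omega_S)^d$ that vanishes on $\Gamma\cup\Gamma_S^E$ and satisfies $\nabla\cdot\bw=m-q_S$ and $\|\nabla\bw\|_S\lesssim\|q_S-m\|_S$. Take $\bv_S$ from (S2) and $\bv_D=0$. This test function gives $\mu^{-1/2}\|q_S-m\|_S\lesssim\Xi$.

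\emph{Step 2: interface test functions.} Let $f$ be the trace of $q_D-m$ on $\Gamma$, and let $f_e$ be its value on $e$. By \eqref{eq:b} and Step~1,
\[
|(g(\bv_S),f)_\Gamma|\lesssim\Xi\,\|\bv\|_V\qquad\forall\bv\in\bV_h .
\]
For each panel $F$, let $\varphi_F\in H^1(\Omega_S)$ vanish on $\partial\Omega_S\setminus F$, and put $\varphi=\sum_F\varphi_F$. Apply (S2) to each $\varphi_F\bn_F$ and add the results. This gives $\bv_S$ with $g(\bv_S)=\Pi\varphi$ and $s_h(\bv_S,\bv_S)=0$. Complete it to an element of $\bV_h$ by setting $v_e=0$ on $\cE_D$. Now $f$ and $\rho$ are constant on faces, and $r_e\le\rho_e$ on $\Gamma$. Using \eqref{eq:RT}, we obtain
\begin{equation}\label{eq:test}
(\varphi,f)_\Gamma^2\lesssim\Xi^2\Big(\mu\sum_F\|\nabla\varphi_F\|_S^2+\|\rho^{1/2}\varphi\|_\Gamma^2\Big).
\end{equation}

\emph{Step 3: faces with $h_e>\theta\delta_e$.} Let $\phi_e$ be the face bubble of $e$ on the adjacent Stokes element, with mean one on $e$. Take $\varphi_F=\sum_e\rho_e^{-1}f_e\phi_e$, summed over these faces in $F$. Then $(\varphi,f)_\Gamma=Y$, where $Y=\sum_{h_e>\theta\delta_e}\rho_e^{-1}\|f\|_e^2$. On these faces $\mu/h_e\le\rho_e/\theta$, so the bracket in \eqref{eq:test} is at most a constant times
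\[
\sum_{h_e>\theta\delta_e}(\mu/h_e+\rho_e)\rho_e^{-2}\|f\|_e^2\lesssim Y .
\]
Hence $Y\lesssim\Xi^2$.

\emph{Step 4: cell averages.} Take $\varphi_F=\sum_{\omega\subset F}(\delta_\omega/\mu)\avg f\,\phi_\omega^S$. Then
\[
(\varphi,f)_\Gamma=X:=\sum_{\omega\in\cC}\frac{\delta_\omega}{\mu}|\omega|\avg f^2 .
\]
By \eqref{eq:bubble} and Lemma~\ref{lem:cells}(b),(c), the bracket in \eqref{eq:test} is $\lesssim X$. Hence $X\lesssim\Xi^2$.

\emph{Step 5: oscillation within cells.} On each $D_j$, let $\tilde q$ be the continuous piecewise linear function whose value at a vertex is the average of the values of $q_D$ on the elements of $D_j$ at that vertex. These elements are connected through faces, because $D_j$ is Lipschitz. Scaling therefore gives, for each element $T$ of $D_j$,
\begin{equation}\label{eq:averaging}
\|\nabla\tilde q\|_T^2+h_T^{-2}\|q_D-\tilde q\|_T^2+h_T^{-1}\|q_D|_T-\tilde q\|_{\partial T}^2\lesssim\sum_{e}h_e^{-1}\|\jump{q_D}\|_e^2 ,
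\end{equation}
where $e$ runs over the faces inside $D_j$ that touch $T$.

Let $\cT'$ be the set of elements that belong to $D(F_\omega)$ and meet $\omega^D$ for some $\omega\in\cC$. For $T\in\cT'$, Lemma~\ref{lem:cells}(c) gives $r_e\simeq h_e/K_T$ on all faces in \eqref{eq:averaging}. Apply \eqref{eq:local} on $\omega^D$ with $w=\tilde q-m$, and multiply by $\delta_\omega/\mu$. We have $\delta_\omega^2/\mu\le K_\omega$, and so $\delta_\omega/\mu\le K_\omega/\delta_\omega\lesssim K_T/h_T$ for the elements involved. Summing over the cells gives
\[
\sum_{\omega\in\cC}\|\rho^{-1/2}f\|_\omega^2\lesssim X+\sum_{T\in\cT'}K_T\big(h_T^{-1}\|q_D|_T-\tilde q\|_{\partial T}^2+\|\nabla\tilde q\|_T^2\big)\lesssim X+|q_D|_K^2\lesssim\Xi^2 .
\]
With Step~3 and Lemma~\ref{lem:cells}(a), this proves $\|\rho^{-1/2}f\|_\Gamma\lesssim\Xi$.
\end{proof}

Lemmas~\ref{lem:coercive} and~\ref{lem:infsup} are the hypotheses of Brezzi's theorem \cite{BBF}, which yields the following result.

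\begin{theorem}\label{thm:wp}
Let Assumptions~\ref{ass:K} and~\ref{ass:S} hold, and equip $\bV_h\times Q_h$ with the norm given by $\|(\bv,q)\|^2=\|\bv\|_V^2+\|q\|_Q^2$. In each of the Cases NN, NE, EN and EE,
\[
\gamma\|\mathbf x\|\le\sup_{\mathbf y\ne0}\frac{\langle\cA\mathbf x,\mathbf y\rangle}{\|\mathbf y\|}\le C\|\mathbf x\|\qquad\forall\mathbf x\in\bV_h\times Q_h,
\]
where $\gamma\simeq1$ and $C\simeq1$, uniformly in the mesh size, $\mu$, $K$ and $\beta$.
\end{theorem}

\begin{corollary}\label{cor:examples}
The schemes of Sections~\ref{sec:enriched} and~\ref{sec:CR} satisfy Assumption~\ref{ass:S}, with constants independent of the mesh size, $\mu$ and $\beta$. Hence Theorem~\ref{thm:wp} holds for them under Assumption~\ref{ass:K}, and in particular for every constant $K$.
\end{corollary}

\begin{proof}
For the enriched elements, take
\[
\|\bv\|_{1,h}^2=\|\nabla\bv^l\|_S^2+\sum_eh_e^{d-2}c_e^2,\qquad s_h(\bv,\bv)=\|\beta^{1/2}\bv^l_\tau\|_\Gamma^2 .
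\]
For the Bernardi--Raugel element, $\|\bv\|_{1,h}\simeq\|\nabla\bv\|_S$ by scaling, and the bubbles have no tangential trace on $\Gamma$. So Korn's inequality gives the required equivalence for $a_{S,h}$. For the Raviart--Thomas enrichment, an inverse trace inequality bounds the last two terms of $a_{S,h}(\bv,\bv)$ by $\mu\|\beps(\bv^l)\|_S^2+C_0\mu\sum_{e\in\cE_\Gamma}h_e^{d-2}c_e^2$. If $\alpha_e\ge2C_0$ on $\Gamma$, the equivalence again follows from Korn's inequality.

Property (S1) holds with $\tilde\bv=\bv^l$, because $g(\bv)-\bv^l\cdot\bn=c_e+(\Pi-I)(\bv^l\cdot\bn)$ on $e$. For (S2), let $\bv^l$ be a Scott--Zhang interpolant of $\bw$ \cite{SZ}. For vertices in the closure of $\Gamma_S^E\cup(\Gamma\setminus F)$, choose the averaging face in that set. For the other vertices of $F$, choose it in $F$. Then $\bv^l=0$ on $\Gamma_S^E$ and $\bv^l_\tau=0$ on $\Gamma$. Let $c_e$ be the mean of $(\bw-\bv^l)\cdot\bn_e$ on $e$. Then $\bv$ and $\bw$ have the same flux through every face, and
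\[
\|\bv\|_{1,h}^2\lesssim\|\nabla\bv^l\|_S^2+\sum_eh_e^{-1}\|\bw-\bv^l\|_e^2\lesssim\|\nabla\bw\|_S^2 .
\]

For the nonconforming element, take $\|\bv\|_{1,h}=\|\nabla_h\bv\|_S$ and $s_h(\bv,\bv)=\|\beta^{1/2}\Pi\bv_\tau\|_\Gamma^2$. The jumps have zero means, so $\sum_eh_e^{-1}\|\jump{\bv}\|_e^2\lesssim\|\bv\|_{1,h}^2$. The equivalence follows from this and the piecewise Korn inequality $\|\nabla_h\bv\|_S^2\lesssim\|\beps_h(\bv)\|_S^2+\sum_eh_e^{-1}\|\jump{\bv}\|_e^2$ of \cite{Brenner}. Vertex averaging, with zero values on $\Gamma_S^E$, gives (S1). The interpolant that preserves all face means gives (S2).
\end{proof}

\section{Parameter-Robust Preconditioner}\label{sec:prec}

We use the coordinates $\bv_S$, $(v_e)_{e\in\cE_D}$, $q_S-m$ and $(q_D,m)$, where $m$ is an unknown only in Case EN. Define
\begin{equation}\label{eq:B}
\cB=\diag(A_\rho,\ R,\ I_S,\ E_\rho)^{-1}
\end{equation}
through the quadratic forms
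\begin{align*}
a_{S,h}(\bv_S,\bv_S)+\|\rho^{1/2}g(\bv_S)\|_\Gamma^2&\mapsto A_\rho,&
\sum_{e\in\cE_D}r_e|e|v_e^2&\mapsto R,\\
E(q_D,m):=|q_D|_K^2+\|\rho^{-1/2}(q_D-m)\|_\Gamma^2&\mapsto E_\rho,&
\mu^{-1}\|q_S-m\|_S^2&\mapsto I_S .
\end{align*}
The block $A_\rho$ is the viscous operator with a Robin condition. The block $R$ is diagonal. Inverting $I_S$ is a diagonal solve, followed in Cases EN and EE by subtracting the mean. The block $E_\rho$ is a cell-centered Laplacian with a Robin condition. In Case EN it has one extra node, joined to the Darcy elements along $\Gamma$. The right-hand side at that node is the pressure residual tested with the indicator function of $\Omega_S$.

We write $\kappa$ for the ratio of the largest to the smallest modulus of an eigenvalue.

\begin{theorem}\label{thm:cond}
Under Assumptions~\ref{ass:K} and~\ref{ass:S}, in all four boundary condition cases,
\[
\kappa(\cB\cA)=O(1),
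\]
uniformly in the mesh size, $\mu$, $K$ and $\beta$. The same holds if the blocks of $\cB$ are replaced by symmetric, uniformly spectrally equivalent ones.
\end{theorem}

\begin{proof}
The pressure blocks represent $\|\cdot\|_Q^2$ exactly. By \eqref{eq:RT} and $r_e\le\rho_e$ on $\Gamma$, the velocity blocks represent a form equivalent to $\|\cdot\|_V^2$. So Theorem~\ref{thm:wp} also holds in the norm $\langle\cB^{-1}\mathbf x,\mathbf x\rangle^{1/2}$. The operator $\cB\cA$ is self-adjoint in the corresponding inner product. Hence the smallest and largest moduli of its eigenvalues are the inf-sup and continuity constants of $\cA$ in that norm. The argument applies unchanged to equivalent blocks.
\end{proof}

Consequently, MINRES reduces the error in the norm of Theorem~\ref{thm:wp} by a factor $\varepsilon\le1/2$ in $O(\log(1/\varepsilon))$ iterations.

One might hope to remove Assumption~\ref{ass:K} by choosing a better weight. This is impossible, even if the weight may depend on all values of $K$.

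\begin{proposition}\label{prop:counter}
For the elements of Section~\ref{sec:enriched}, there are a fixed planar geometry and a sequence of uniform meshes and conductivities, with $h\to0$, that have the following property. For every positive weight $\rho$ that is constant on interface faces, the Riesz map $\cB_\rho$ of the norms \eqref{eq:norms} satisfies $\kappa(\cB_\rho\cA)\gtrsim h^{-1/12}$.
\end{proposition}

\begin{proof}
Take $\Omega_D=(0,1)^2$, $\Omega_S=(-1,2)^2\setminus[0,1]^2$, $\mu=1$, $\beta=0$ and Case NE. For an integer $k\ge1$, use squares of side $h=1/(2k^3)$, each cut by a diagonal. On the row $jh<x_2<(j+1)h$, let $K=1$ if $j$ is even and $K=h$ if $j$ is odd. Let $\gamma$ be the inf-sup constant of $\cA$ in the norms with weight $\rho$. A velocity with zero interface flux shows that the continuity constant is at least one. So $\kappa(\cB_\rho\cA)\ge1/\gamma$.

We first construct a flow of bounded energy through $\Omega_D$. Let $\bu_S=(\chi,0)$, where $\chi$ is the nodal interpolant of a fixed Lipschitz function equal to one on $\Gamma$ and to zero on the outer boundary. Let $\psi$ be continuous and piecewise linear on $\Omega_D$, with $\psi=x_2$ at boundary vertices and $\psi(ih,jh)=2h\lceil j/2\rceil$ at interior vertices. Put $\bu_D=(\partial_2\psi,-\partial_1\psi)$. Then $\bu\in\bV_h$, $\nabla\cdot\bu_D=0$ and $|\bu_D|\lesssim1$. On each odd row, $\bu_D$ vanishes outside the first and last squares. Hence $a_h(\bu,\bu)\lesssim1$. The inf-sup inequality for $(\bu,0)$ gives
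\[
\gamma\|\rho^{1/2}g(\bu_S)\|_\Gamma\le a_h(\bu,\bu)^{1/2}+\|\nabla\cdot\bu_S\|_S\lesssim1 .
\]

Next let $f=\sin(2\pi kx_2)$ and $q_S=0$. On each row, let $q_D$ be the value of $f$ at its mid-height. Jumps occur only on horizontal faces, where they are $O(kh)$ and $r_e\ge1$. Thus $|q_D|_K^2\lesssim k^2h\lesssim k^{-1}$ and $\|q_D-f\|_\Gamma\lesssim kh$. The function $f$ vanishes on the horizontal sides of $\Gamma$. On each vertical side, the functional $w\mapsto\int wf$ has norm $O(1)$ on $L^2$ and, after integration by parts, norm $O(k^{-1})$ on $H^1$. By interpolation its norm on $H^{1/2}$ is $O(k^{-1/2})$. For $\bv\in\bV_h$ and $g=g(\bv_S)$, property (S1) therefore gives
\begin{align*}
|(g,q_D)_\Gamma|&\le|(g,q_D-f)_\Gamma|+|(g-\tilde\bv_S\cdot\bn,f)_\Gamma|+|(\tilde\bv_S\cdot\bn,f)_\Gamma|\\
&\lesssim(kh+h^{1/2}+k^{-1/2})\|\bv_S\|_{1,h}.
\end{align*}
By \eqref{eq:b}, $|b_h(\bv,q)|\lesssim k^{-1/2}a_h(\bv,\bv)^{1/2}$. The inf-sup inequality for $(0,q)$ now gives $\gamma\|\rho^{-1/2}q_D\|_\Gamma\lesssim k^{-1/2}$.

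Finally, $|g(\bu_S)|=1$ on the vertical sides, so
\[
1\lesssim\int_\Gamma|g(\bu_S)|\,|q_D|\le\|\rho^{1/2}g(\bu_S)\|_\Gamma\|\rho^{-1/2}q_D\|_\Gamma\lesssim\gamma^{-2}k^{-1/2}.
\]
Hence $1/\gamma\gtrsim k^{1/4}\simeq h^{-1/12}$.
\end{proof}

\begin{remark}\label{rem:other}
Our analysis uses \eqref{eq:RT}, so it does not cover the Crouzeix--Raviart Darcy element of \cite{BHW}. For that scheme the exceptional eigenvalue can still be removed by a variant of the deflation in \cite{HKMW}, although the coupled velocity block remains. Let $\|\cdot\|_{V_h}$ and $\|\cdot\|_{Q_h}$ be the norms of \cite{BHW}, and put $\|q\|_*=\sup_{\bv}b_h(\bv,q)/\|\bv\|_{V_h}\le\|q\|_{Q_h}$. In Case NE or EN, let $z$ be the indicator function of the subdomain without natural conditions. Write $q=q_0+tz$ with $(q_0,z)=0$. The subdomain inf-sup conditions assumed in \cite{BHW} use test functions with zero interface flux, for which $b_h(\bv,z)=0$. They therefore give $\|q_0\|_{Q_h}\lesssim\|q\|_*$. By the triangle inequality, $\|q\|_*^2\simeq\|q_0\|_{Q_h}^2+t^2\|z\|_*^2$. With the right-hand side as squared pressure norm, all Brezzi constants are uniform.
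\end{remark}

\section{Inexact Preconditioners}\label{sec:inexact}

By Theorem~\ref{thm:cond}, it remains to find cheap spectral equivalents of $A_\rho^{-1}$ and $E_\rho^{-1}$. For the enriched elements, we first separate the face unknowns.

\begin{lemma}\label{lem:split}
For the elements of Section~\ref{sec:enriched} and $e\in\cE_\Gamma$, put
\[
\nu_e=\frac{\mu}{h_e},\qquad\hat\rho_e=\frac{\nu_e\rho_e}{\nu_e+\rho_e},\qquad
\hat c_e=c_e+\frac{\rho_e}{\nu_e+\rho_e}\,\Pi(\bv^l\cdot\bn)|_e .
\]
Put $\hat c_e=c_e$ on the other faces. Then the form of $A_\rho$ is uniformly equivalent to the sum of a diagonal form in $(\hat c_e)$ and
\begin{equation}\label{eq:P1}
\mu\|\nabla\bv^l\|_S^2+\|\hat\rho^{1/2}\bv^l\cdot\bn\|_\Gamma^2+\|\beta^{1/2}\bv^l_\tau\|_\Gamma^2 .
\end{equation}
\end{lemma}

\begin{proof}
Use the equivalence from the proof of Corollary~\ref{cor:examples}. With $x_e=\Pi(\bv^l\cdot\bn)|_e$, the terms involving $c_e$ for $e\in\cE_\Gamma$ are equivalent to $|e|$ times
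\[
\nu_ec_e^2+\rho_e(x_e+c_e)^2=(\nu_e+\rho_e)\hat c_e^2+\hat\rho_ex_e^2 .
\]
Since $\hat\rho_e\le\mu/h_e$, we have $\hat\rho_e\|\bv^l\cdot\bn-x_e\|_e^2\lesssim\mu\|\nabla\bv^l\|_T^2$ on the adjacent Stokes element $T$. So $x_e$ may be replaced by $\bv^l\cdot\bn$.
\end{proof}

\subsection{General Meshes and Conductivities}

Following the idea of \cite{BHV}, we compare the blocks with diagonally dominant matrices. A symmetric matrix $M$ with blocks $M_{ij}$ of fixed size is \emph{block diagonally dominant} if $M_{ii}-\big(\sum_{j\ne i}\|M_{ij}\|_2\big)I$ is positive semidefinite for every $i$. We use the following result of Kyng, Lee, Peng, Sachdeva and Spielman \cite[Theorem~1.2]{KLPSS}. If such a matrix has $n$ block rows, one can compute in polynomial time a block diagonal matrix $D$ and a block triangular matrix $U$ with $O(n)$ nonzero blocks such that $e^{-3/4}M\le U^TDU\le e^{3/4}M$.

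\begin{theorem}\label{thm:general}
Consider any scheme of Section~\ref{sec:enriched} or~\ref{sec:CR} on a shape-regular mesh, under Assumption~\ref{ass:K}. In all four cases there is a symmetric positive definite $\widehat\cB$ with $\kappa(\widehat\cB\cA)=O(1)$ that can be applied in $O(N)$ operations. Both bounds are uniform in the mesh size, $\mu$, $K$ and $\beta$. The setup takes polynomial time.
\end{theorem}

\begin{proof}
The form $E$ is a positive combination of $O(N)$ squares of unknowns and squares of differences of two unknowns. So $E_\rho$ is diagonally dominant.

For linear $\bw$ and any constant matrix $P$,
\[
\|\nabla\bw\|_T^2\simeq h_T^{d-2}\sum_{z,z'}|\bw(z)-\bw(z')|^2,\qquad\|P\bw\|_e^2\simeq|e|\sum_{z}|P\bw(z)|^2,
\]
with sums over the vertices of $T$ and $e$, respectively. Hence \eqref{eq:P1} is equivalent to a weighted graph Laplacian acting on each component, plus a positive semidefinite block diagonal matrix with $d\times d$ blocks. This sum is block diagonally dominant, also after the Dirichlet nodes are removed. For the nonconforming element, the same holds directly for $A_\rho$, with face barycenters in place of vertices.

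Apply the cited result to these two positive definite matrices. The triangular solves, the diagonal solves and the change of variables in Lemma~\ref{lem:split} all cost $O(N)$. Theorem~\ref{thm:cond} gives the condition number.
\end{proof}

\subsection{An Explicit Multilevel Preconditioner}

For constant coefficients on nested meshes, a variant of the Bramble--Pasciak--Xu method \cite{BPX} avoids this expensive setup. Let $\cT_0,\dots,\cT_J=\cT_h$ be the uniform refinements of a fixed mesh, with sizes $h_l=2^{-l}h_0$. We use the standard identity behind auxiliary space methods \cite{Xu}. If the matrices $C_i$ are symmetric positive definite and the ranges of the maps $I_i$ span the space, then
\begin{equation}\label{eq:additive}
\Big\langle\Big(\sum_iI_iC_i^{-1}I_i^T\Big)^{-1}x,x\Big\rangle=\min\Big\{\sum_i\langle C_ix_i,x_i\rangle:\ x=\sum_iI_ix_i\Big\}.
\end{equation}

Let $G$ be $\Omega_S$ or a component of $\Omega_D$. Until the end of Lemma~\ref{lem:bpx}, $\Gamma$ stands for $\Gamma\cap\partial G$. Let $U_l$ be the space of continuous piecewise linear scalar or vector functions on $G$ at level $l$, vanishing on a fixed, possibly empty, union of boundary faces of $\cT_0$. The classical multilevel norm equivalence \cite{BY} states that
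\begin{equation}\label{eq:BY}
\Big\|\nabla\sum_lv_l\Big\|_G^2\lesssim\sum_lh_l^{-2}\|v_l\|_G^2,\qquad\sum_{l=0}^Jh_l^{-2}\|v-w_l\|_G^2\lesssim\|\nabla v\|_G^2 .
\end{equation}
Here $v_l\in U_l$ and $v\in U_J$ are arbitrary, and $w_l$ is the $L^2$ projection of $v$ onto $U_l$.

Let $P_1,P_2$ be orthogonal projection matrices that are constant on each interface face of $\cT_0$. For $\sigma_1,\sigma_2\ge0$, define
\begin{align*}
c(v)&=\|\nabla v\|_G^2+\sum_i\sigma_i\|P_iv\|_\Gamma^2,\qquad
c_*(v)=h_J^{-2}\|v\|_G^2+\sum_i\sigma_i\|P_iv\|_\Gamma^2,\\
W_l&=\{w\in U_l:\ P_iw=0\text{ on }\Gamma\text{ for each $i$ with }\sigma_ih_l>1\}.
\end{align*}
Thus each Robin condition becomes an essential condition on the levels coarser than $1/\sigma_i$. The spaces $W_l$ are nested. A function $w\in U_l$ lies in $W_l$ exactly when $w(z)\in Z_{l,z}$ at each interface vertex $z$. Here $Z_{l,z}$ is the common kernel of the matrices $P_i|_e$ with $z\in e$ and $\sigma_ih_l>1$.

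\begin{lemma}\label{lem:bpx}
Uniformly in $J$, $\sigma_1$ and $\sigma_2$, every $v\in U_J$ satisfies
\[
c(v)\simeq\inf\Big\{c(v_0)+\sum_{l=1}^Jh_l^{-2}\|v_l\|_G^2+c_*(v_*):\ v=\sum_{l=0}^Jv_l+v_*,\ v_l\in W_l,\ v_*\in U_J\Big\}.
\]
\end{lemma}

\begin{proof}
We repeatedly use $\|w\|_\Gamma\lesssim h_l^{-1/2}\|w\|_G$ for $w\in U_l$. For any decomposition, the Cauchy--Schwarz inequality and a geometric sum give
\[
\sigma_i\Big\|P_i\sum_{l\ge1}v_l\Big\|_\Gamma^2\lesssim\Big(\sum_{l\ge1:\ \sigma_ih_l\le1}(\sigma_ih_l)^{1/2}\,h_l^{-1}\|v_l\|_G\Big)^2\lesssim\sum_{l\ge1}h_l^{-2}\|v_l\|_G^2 .
\]
Together with \eqref{eq:BY} and the inverse inequality $c(v_*)\lesssim c_*(v_*)$, this proves the upper bound for $c(v)$.

For the converse, start from the projections $w_l$. Since $w_J=v$,
\[
h_l^{-1/2}\|v-w_l\|_\Gamma\lesssim\sum_{j>l}(h_j/h_l)^{1/2}\,h_j^{-1}\|w_j-w_{j-1}\|_G .
\]
Young's convolution inequality and \eqref{eq:BY} give $\sum_lh_l^{-1}\|v-w_l\|_\Gamma^2\lesssim\|\nabla v\|_G^2$. Let $w_l'\in W_l$ be obtained by projecting each interface value $w_l(z)$ orthogonally onto $Z_{l,z}$. Only finitely many sets of matrices $P_i|_e$ occur. So $\dist(y,Z_{l,z})^2\lesssim\sum|P_i|_e\,y|^2$ for all $y$, where the sum is over the matrices that define $Z_{l,z}$. Hence
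\[
h_l^{-2}\|w_l-w_l'\|_G^2\lesssim\sum_{i:\ \sigma_ih_l>1}h_l^{-1}\|P_iw_l\|_\Gamma^2\lesssim h_l^{-1}\|v-w_l\|_\Gamma^2+\sum_{i:\ \sigma_ih_l>1}h_l^{-1}\|P_iv\|_\Gamma^2 .
\]
Because $\sum_{l:\,\sigma_ih_l>1}h_l^{-1}\le2\sigma_i$, we conclude that
\[
\sum_{l=0}^Jh_l^{-2}\|v-w_l'\|_G^2\lesssim c(v).
\]

Set $v_0=w_0'$, $v_l=w_l'-w_{l-1}'$ for $l\ge1$, and $v_*=v-w_J'$. The last estimate bounds $\sum_{l\ge1}h_l^{-2}\|v_l\|_G^2$ and $h_J^{-2}\|v_*\|_G^2$. If $\sigma_ih_J>1$, then $P_iv_*=P_iv$ on $\Gamma$. Otherwise $\sigma_i\|P_iv_*\|_\Gamma^2\lesssim h_J^{-2}\|v_*\|_G^2$. So $c_*(v_*)\lesssim c(v)$. Finally, the first part of the proof gives $c(v-v_0)\lesssim c(v)$, and therefore $c(v_0)\lesssim c(v)$.
\end{proof}

In our applications $c$ is positive definite. Mass lumping and \eqref{eq:additive} then show that the inverse of its matrix is uniformly equivalent to
\begin{equation}\label{eq:ML}
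I_0C_0^{-1}I_0^T+\sum_{l=1}^Jh_l^{2-d}I_l\Theta_lI_l^T+C_*^{-1}.
\end{equation}
Here $I_0$ prolongs from $W_0$ to $U_J$, and $I_l$ from $U_l$ to $U_J$. The matrix $C_0$ represents $c$ on $W_0$, $\Theta_l$ is the nodal projection onto $W_l$, and $C_*$ is the lumped, block diagonal matrix of $c_*$. Applied level by level, \eqref{eq:ML} costs $O(\dim U_J)$ operations.

\begin{theorem}\label{thm:bpx}
Consider the elements of Section~\ref{sec:enriched} on uniformly refined meshes, with arbitrary constants $\mu,K>0$ and $\beta\ge0$. In all four cases, \eqref{eq:ML} yields a symmetric positive definite preconditioner $\widehat\cB$ with $\kappa(\widehat\cB\cA)=O(1)$ that can be applied in $O(N)$ operations. Its setup costs $O(N)$ in Cases NN, NE and EE, and $O(N\log N)$ in Case EN. All constants are independent of $J$, $\mu$, $K$ and $\beta$.
\end{theorem}

\begin{proof}
Since $h_e\simeq h:=h_J$, we may replace $\rho$ and $\hat\rho$ by comparable constants.

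\emph{The Stokes block.} The form \eqref{eq:P1} equals $\mu c$ with $P_1=\bn\bn^T$, $P_2=I-\bn\bn^T$, $\sigma_1=\hat\rho/\mu$ and $\sigma_2=\beta/\mu$. So Lemma~\ref{lem:split} and \eqref{eq:ML} give the required approximation of $A_\rho^{-1}$.

\emph{The Darcy block with $m=0$.} On each component of $\Omega_D$, use scalar functions that vanish on $\Gamma_D^N$. Take $P_1=1$, $\sigma_2=0$ and $\sigma_1=\sigma:=1/(K\rho)$. By \eqref{eq:rho}, $\sigma h\lesssim1$. Let $\Pi_0$ take element means. We claim that
\[
K^{-1}E(q_D,0)\simeq\min\{h^{-2}\|q_*\|_D^2+c(w):\ q_D=q_*+\Pi_0w,\ w\in U_J\}.
\]
Indeed, scaling and $\sigma h\lesssim1$ give $E(q_*,0)\lesssim Kh^{-2}\|q_*\|_D^2$ and $E(\Pi_0w,0)\lesssim Kc(w)$. Conversely, let $w$ be the vertex average of $q_D$, set to zero on $\Gamma_D^N$, and let $q_*=\Pi_0(q_D-w)$. Estimate \eqref{eq:averaging} holds for this $w$ once the faces on $\Gamma_D^N$ are included in the sum. It gives $h^{-2}\|q_*\|_D^2+c(w)\lesssim K^{-1}E(q_D,0)$, which proves the claim. By \eqref{eq:additive}, one diagonal solve and one application of \eqref{eq:ML} precondition $E(\cdot,0)$ uniformly.

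\emph{The extra node in Case EN.} Let $E_*=\min_\zeta E(\zeta,1)$. Choose a component of $\Omega_D$ that has a natural boundary part, and let $\Gamma'$ be its interface. Vertex averaging and the Friedrichs and trace inequalities give $K\|\zeta\|_{\Gamma'}^2\lesssim|\zeta|_K^2$. Hence
\[
1\lesssim\|\zeta\|_{\Gamma'}^2+\|\zeta-1\|_{\Gamma'}^2\lesssim K^{-1}(1+\sigma^{-1})E(\zeta,1).
\]
Since $E(0,1)\simeq K\sigma$, we get $E(0,1)/E_*\lesssim1+\sigma\lesssim1+h^{-1}$. The difference $E(\zeta,1)-E_*$ is the squared energy error in a linear system with the matrix of $E(\cdot,0)$. Starting from zero, $O(\log N)$ preconditioned conjugate gradient steps therefore produce $\xi$ with $E(\xi,1)\le2E_*$. This is done once, during the setup. Then $m^2E(\xi,1)\le2E(q_D,m)$ for all $(q_D,m)$, and the triangle inequality gives
\[
E(q_D,m)\simeq E(q_D-m\xi,0)+m^2E(\xi,1).
\]
So it suffices to add a one-dimensional solve in the direction $(\xi,1)$. Theorem~\ref{thm:cond} completes the proof.
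\end{proof}

\section{Conclusions}

Two interface mass terms with reciprocal weights make the mixed Stokes--Darcy system uniformly well posed in all four boundary condition cases. They reduce preconditioning to one Robin problem in each subdomain. After setup, the coupled system can be solved to relative accuracy $\varepsilon$ in $O(N\log(1/\varepsilon))$ operations, with a constant independent of the physical parameters. For preconditioners of this form, some condition on a heterogeneous conductivity is necessary.

The analysis is restricted to lowest-order Raviart--Thomas elements in the porous medium, and its constants depend on the shapes of the subdomains. We have not carried out numerical experiments, so the practical size of these constants remains to be measured.

\end{document}
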